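\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ide}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}
\newtheorem*{convention}{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

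\begin{document}

\title{Integral algebraic cycles on Verra fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Verra fourfold over an algebraically closed field of characteristic not $2$, we show that conics generate the integral Chow group of homologically trivial $1$-cycles, and we determine the relations. Over an arbitrary field of characteristic not $2$, conics generate up to a cokernel killed by $2$. This bound is optimal, already over $\QQ$. We also construct a multiplicative Chow--K\"unneth decomposition with coefficients in $\Z[\frac12]$, and compute the integral Chow ring of every complex Verra fourfold.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Verra fourfold\/} is a double cover $X\to\PP^2\times\PP^2$ whose branch locus is a smooth divisor of bidegree $(2,2)$ \cite{Ver}. These Fano varieties have much in common with cubic fourfolds. Their middle cohomology is of K3 type, and the $(1,1)$-conics on a general $X$ give rise to a hyperk\"ahler fourfold, the double EPW quartic \cite{IKKR}, much as the lines on a cubic do.

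For cubics, the relation between lines and $1$-cycles is understood integrally and over any field. Shen \cite[Theorem 1.7]{Shen} proved that lines generate the Chow group of $1$-cycles of a smooth cubic of dimension $\ge3$, provided the variety of lines has a $0$-cycle of degree $1$. For a {\em general\/} complex Verra fourfold, Laterveer \cite[Corollary 4.4]{Lat} proved that $(1,1)$-conics generate the homologically trivial $1$-cycles with {\em rational\/} coefficients. He asked for a statement with integer coefficients, and for one valid for all Verra fourfolds \cite[Remark 4.6]{Lat}. More recently, Mazzanti \cite{Maz1} identified this group with the anti-invariant $0$-cycles on the double EPW quartic, again for general $X$ and with rational coefficients (cf.\ also \cite{Maz2}).

Our first result answers both questions. Let $F$ be the Hilbert scheme of $(1,1)$-conics on $X$, which may be singular, and let $P\colon\CH_0(F)\to\CH_1(X)$ be induced by the universal conic. Let $\iota$ be the covering involution, let $h_1,h_2$ be the two hyperplane classes, and let $\CH_1(X)_0$ be the group of $1$-cycles on which $h_1$ and $h_2$ have degree $0$. Over $\C$, these are the homologically trivial $1$-cycles.

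\begin{nonumbering}[=Theorems \ref{k3} and \ref{main}]
Let $X$ be any Verra fourfold over an algebraically closed field of characteristic $\neq2$.
\begin{enumerate}[(i)]
\item There is an exact sequence of Chow groups with integer coefficients
\[ 0\ \to\ \CH_0(F)_0^{\iota}\ \to\ \CH_0(F)\ \xrightarrow{P}\ \CH_1(X)\ \xrightarrow{h_1-h_2}\ \Z\ \to\ 0\ .\]
\item The group $\CH_1(X)_0$ is generated by differences of smooth $(1,1)$-conics. It is also generated by differences of $(1,1)$-conics through any given point of $X$.
\item There is an isomorphism $\CH_1(X)_0\cong\CH_0(S)_0$, where $S$ is a K3 surface associated to $X$. In particular, $\CH_1(X)$ is torsion free.
\end{enumerate}
\end{nonumbering}

In view of Shen's theorem, one would like to drop the assumption that the field is algebraically closed. This turns out to be impossible, and the loss is exactly a factor $2$:

\begin{nonumbering}[=Theorems \ref{two} and \ref{sharp}]
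For any Verra fourfold $X$ over any field of characteristic $\neq 2$, the cokernel of
\[ P\colon\ \ \CH_0(F)_0\ \to\ \CH_1(X)_0 \]
is killed by $2$. Over each of the fields $\QQ$, $\RR$ and $\C(t_1,t_2)$, there is a Verra fourfold for which $F$ has a rational point and this cokernel is non-zero.
\end{nonumbering}

The proofs use neither the method of spread nor hyperk\"ahler geometry. We view $X$ as a quadric section of the cone over $\PP^2\times\PP^2$. The key point is that a general pair of points of $X$ lies on a natural conic in the cone which is tangent to $X$ at both points. When the pair moves in a curve, these conics sweep out a surface, and intersecting this surface with $X$ gives a relation (Proposition \ref{key}). The idea of obtaining relations from pairs of points comes from the work of Shen \cite{Shen} and Voisin \cite{Voi} on secant lines to cubics.

The second theorem of \cite{Lat} states that complex Verra fourfolds have a multiplicative Chow--K\"unneth decomposition with rational coefficients. We control the denominators:

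\begin{nonumbering}[=Theorem \ref{mck}]
Any Verra fourfold over an algebraically closed field of characteristic $\neq2$ has a multiplicative Chow--K\"unneth decomposition with coefficients in $\Z[\frac12]$.
\end{nonumbering}

Together, these results determine the integral Chow ring:

\begin{nonumberingc}[=Corollary \ref{ring}]
For any complex Verra fourfold $X$, one has
\[ \CH^\ast(X)=R^\ast(X)\oplus \CH_1(X)_0\ ,\]
where $R^\ast(X)$ is a subring that contains the Chern classes and maps isomorphically onto the ring of integral Hodge classes.
\end{nonumberingc}

Some questions that we do not settle are listed in Remark \ref{open}.

\begin{convention}
All fields have characteristic $\neq2$, and $k$ is the base field. Chow groups have integer coefficients, unless a coefficient ring is indicated by a subscript. For $M$ projective, $\CH_0(M)_0$ is the group of $0$-cycles of degree $0$. The space $\PP(V)$ parametrizes lines in $V$.

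For $M$ smooth projective and $N$ projective, a cycle on $M\times N$ induces a map $\CH_\ast(M)\to\CH_\ast(N)$, even when $N$ is singular \cite[Section 8.1]{Ful}.
\end{convention}

\section{Verra fourfolds}

\begin{definition}
Let $V_1,V_2$ be $3$-dimensional $k$-vector spaces, and let $f(x,y)$ be a form of bidegree $(2,2)$ defining a smooth divisor $Y\subset\PP(V_1)\times\PP(V_2)$. The corresponding {\em Verra fourfold\/} is the double cover $X$ with equation $w^2=f(x,y)$.
\end{definition}

\begin{notation}
Let $\bar C\subset\PP(k\oplus V_1\otimes V_2)$ be the cone over $\PP^2\times\PP^2$. The complement $C^\circ$ of its vertex is the total space of $\OO(1,1)$. We choose a quadratic form $\wt f$ on $V_1\otimes V_2$ with $\wt f(x\otimes y)=f(x,y)$, and set $q:=w^2-\wt f$. Then $X=\bar C\cap\{q=0\}$ is contained in $C^\circ$.

We write $\rho=(\rho_1,\rho_2)\colon X\to\PP^2\times\PP^2$ for the double cover, $\iota$ for its involution, and $h_i$ for the pullback of a line under $\rho_i$. We identify $Y$ with the fixed locus of $\iota$. The {\em bidegree\/} of a $1$-cycle $\gamma$ is $(h_1\cdot\gamma,h_2\cdot\gamma)$, and $\CH_1(X)_0$ is the group of classes of bidegree $(0,0)$. The class
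\[ \kappa:=h_1h_2(h_1+h_2)\ \ \in\ \CH_1(X)\]
has bidegree $(2,2)$.
\end{notation}

Classes in $\rho^\ast\CH_1(\PP^2\times\PP^2)$ are determined by their bidegree. Since $\ide+\iota_\ast=\rho^\ast\rho_\ast$, it follows that
\begin{equation}\label{minus}
\iota_\ast=-\ide\ \ \ \hbox{on}\ \CH_1(X)_0\ .
\end{equation}
The threefold $Y$ is an ample divisor in both $X$ and $\PP^2\times\PP^2$. Over $\C$, weak Lefschetz thus shows that the bidegree identifies $H_2(X,\Z)$ with $\Z^2$, and so $\CH_1(X)_0=\CH_1(X)_{hom}$.

\begin{lemma}[cf.\ Beauville \cite{Beau}]\label{fibres}
Let $k$ be algebraically closed. The fibres $Q_x:=\rho_1^{-1}(x)$ are quadric surfaces of rank $\ge2$. The discriminant $B\subset\PP^2$ is a sextic curve with at most nodes, and $Q_x$ has rank $2$ exactly at the nodes. The same holds for $\rho_2$. Moreover, $\CH_0(X)=\Z$.
\end{lemma}

\begin{proof}
Assume that the kernel $N$ of the form $f(x,\cdot)$ is non-zero. Let $f_1,f_2$ be the derivatives of $f$ with respect to local coordinates $t_1,t_2$ at $x$. As $Y$ is smooth, $f_1$ and $f_2$ have no common zero on $\PP(N)$. This forces $\dim N\le2$. Up to a scalar, the discriminant has initial term $\det\bigl((t_1f_1+t_2f_2)\vert_N\bigr)$. This is a non-zero linear form if $\dim N=1$, and a product of two independent linear forms if $\dim N=2$.

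Finally, any two points of a quadric surface are rationally equivalent, and each fibre of $\rho_1$ meets each fibre of $\rho_2$. Hence $\CH_0(X)=\Z$.
\end{proof}

The {\em associated K3 surface\/} $S$ is the minimal resolution of the double plane branched along $B$. Its two points over $x\notin B$ correspond to the two rulings of $Q_x$. These rulings are exchanged by $\iota$, which acts on $Q_x$ as a reflection.

\begin{definition}
A {\em $(1,1)$-conic\/} is a plane conic in $X$ of bidegree $(1,1)$. Geometrically, it is either smooth or a union of two lines of bidegrees $(1,0)$ and $(0,1)$. We write $F$ for the (projective) Hilbert scheme of $(1,1)$-conics, and
\[ P\colon\ \ \CH_0(F)\ \to\ \CH_1(X)\]
for flat pullback to the universal conic followed by push-forward to $X$.
\end{definition}

We now describe $F$ in terms of pencils of quadrics. For general $X$, this description is due to \cite{IKKR}.

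\begin{notation}
Let $G:=\PP(V_1^\vee)\times\PP(V_2^\vee)$, with hyperplane classes $\eta_1,\eta_2$. A point $g\in G$ is a pair of lines $L_i=\PP(U_i)\subset\PP(V_i)$. We set $W_g:=k\oplus U_1\otimes U_2$. The intersection $\bar C\cap\PP(W_g)$ is defined by the determinant on $U_1\otimes U_2$, viewed as a quadratic form $\det$ on $W_g$ with values in $\OO_G(-1,-1)_g$. Hence
\[ D_g:=\rho^{-1}(L_1\times L_2)=\{q=\det=0\}\ \ \subset\ \PP(W_g)\ .\]
For $\lambda\in\OO_G(1,1)_g$, we write $q_\lambda:=q\vert_{W_g}-\lambda\det$.

Let $Z$ be the scheme of pairs $(g,\lambda)$ for which $q_\lambda$ is degenerate. Since $\det$ is non-degenerate on $U_1\otimes U_2$, this scheme is defined in the total space of $\OO_G(1,1)$ by a monic quartic in $\lambda$. So $Z$ is finite over $G$, and $\OO_Z$ has direct image $\bigoplus_{i=0}^3\OO_G(-i,-i)$. In particular, $Z$ is connected of dimension $4$.
\end{notation}

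\begin{lemma}\label{pencils}
Let $k$ be algebraically closed.
\begin{enumerate}[(i)]
\item Each $(1,1)$-conic lies in a unique $D_g$. The $(1,1)$-conics in $D_g$ are the curves $\Pi\cap\{\det=0\}$, where $\Pi$ is a plane in one of the quadrics $\{q_\lambda=0\}$.
\item For general $g$, the surface $D_g$ is smooth.
\item There are only finitely many $(g,\lambda)$ for which $q_\lambda$ has rank $\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A $(1,1)$-conic $c$ determines the lines $L_i=\rho_i(c)$. Each plane in $\{\det=0\}$ is contracted by one of the two projections, so $\det$ does not vanish on the plane $\Pi$ spanned by $c$. Both $q\vert_\Pi$ and $\det\vert_\Pi$ vanish on $c$, and so $q_\lambda\vert_\Pi=0$ for a unique $\lambda$. Conversely, a plane in $\{q_\lambda=0\}$ avoids the vertex of $\bar C$. It projects isomorphically onto a plane in $\PP(U_1\otimes U_2)$, and $\det$ cuts out a $(1,1)$-conic on it.

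(ii) Take $L_1$ transversal to $B$. The computation in Lemma \ref{fibres} shows that the surface $Y\cap(L_1\times\PP^2)$ is smooth. It is an ample divisor, hence irreducible. Away from finitely many points of $\PP^2$, it is thus a double cover of $\PP^2$ with smooth branch curve. A general line $L_2$ avoids these points and is transversal to this curve. Then $Y\cap(L_1\times L_2)$ is smooth, and so is $D_g$.

(iii) If $q_\lambda$ has rank $\le2$, then $f\vert_{L_1\times L_2}=l^2$ for some $(1,1)$-form $l$, possibly zero. Then $X$ contains the quadric surface $\Sigma=\{w=l\}\cong L_1\times L_2$. Since $X$ is smooth, there is an exact sequence
\[ 0\to N_{\Sigma/X}\to \OO(1,0)\oplus\OO(0,1)\oplus\OO(1,1)\to\OO(2,2)\to0\ ,\]
whose middle term is $N_{\Sigma/C^\circ}$. The Koszul complex of the surjection gives a resolution
\[ 0\to\OO(-2,-2)\to\OO(-1,-1)\oplus\OO(0,-1)\oplus\OO(-1,0)\to N_{\Sigma/X}\to0\ .\]
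It follows that $H^0(N_{\Sigma/X})=0$. The surfaces $\Sigma$ are therefore isolated points of one Hilbert scheme, and so they are finite in number.
\end{proof}

When $D_g$ is smooth, it is a quartic del Pezzo surface. Its pencil of quadrics then has five singular members, all of rank $4$, and one of them is $\det$. The other four yield eight base point free pencils of $(1,1)$-conics, exchanged in pairs by $\iota$. For two such conics, the classical intersection numbers on $D_g$ are
\begin{equation}\label{numbers}
c\cdot c'=\begin{cases}0&\hbox{if $c'$ is in the pencil of $c$}\ ,\\ 2&\hbox{if $c'$ is in the pencil of $\iota c$}\ ,\\ 1&\hbox{otherwise}\ .\end{cases}
\end{equation}

\begin{proposition}\label{F}
Let $k$ be algebraically closed. Then $F$ is connected, and each irreducible component of $F$ dominates $G$. In particular, the smooth conics are dense in $F$.
\end{proposition}

\begin{proof}
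Lemma \ref{pencils}(i) gives a surjective morphism $F\to Z$, whose fibre over $(g,\lambda)$ parametrizes the planes in $\{q_\lambda=0\}$. This fibre has dimension $1$ when $q_\lambda$ has rank $3$ or $4$, and dimension $3$ over the finitely many remaining points.

Consider the pairs formed by a $(1,1)$-divisor $\bar c$ on some $L_1\times L_2$ and a section $w$ of $\OO(1,1)\vert_{\bar c}$. They form a smooth variety of dimension $4+3+3=10$. The conics in $X$ are defined by the vanishing of $w^2-f$ in the $5$-dimensional space $H^0(\bar c,\OO(2,2))$. Thus each component of $F$ has dimension $\ge5$. In view of the fibre dimensions, its image in $Z$ has dimension $4$, and so it dominates $G$.

As for connectedness, we first note that $\iota$ has a fixed point on $F$. Indeed, for $x\in B$ the threefold $Y$ contains a line $\{x\}\times L$. The line $L$ meets the discriminant of $\rho_2$ in some point $y$, and so $Y$ also contains a line of bidegree $(1,0)$ through $(x,y)$. The union of these two lines is a $(1,1)$-conic in $Y$.

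Let $F'\subset F$ be the connected component of this fixed point. It is stable under $\iota$. Each fibre of $F\to Z$ is of the form $T\cup\iota T$ with $T$ connected, so it either lies in $F'$ or is disjoint from $F'$. As $Z$ is connected and $F\to Z$ is proper and surjective, we get $F=F'$.
\end{proof}

\section{Preliminaries}

\subsection{Zero-cycles}

\begin{lemma}\label{zero}
Let $M$ be a connected projective scheme over an algebraically closed field. Then $\CH_0(M)_0$ is divisible, and $\CH_0(M)$ is generated by the points of any dense open subset.
\end{lemma}

\begin{proof}
Any two points are joined by a chain of irreducible curves, and any point lies on an irreducible curve meeting the given open subset (unless $M$ is a point). This reduces both statements to smooth projective curves, where they are standard.
\end{proof}

\begin{theorem}[Rojtman \cite{Roj}, Milne \cite{Mil}]\label{roj}
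Let $M$ be a smooth projective variety over an algebraically closed field. If the Albanese variety of $M$ is trivial, then $\CH_0(M)$ is torsion free.
\end{theorem}

\subsection{Quadrics}

We use two classical facts \cite{Lam}. By Tsen--Lang, a quadratic form of dimension $>2^d$ over a field of transcendence degree $d$ over an algebraically closed field is isotropic. By Springer's theorem, an anisotropic form remains anisotropic over any extension of odd degree.

\begin{lemma}\label{quad}
Let $Q\subset\PP^3$ be a quadric surface over a field $K$.
\begin{enumerate}[(i)]
\item If $Q$ has a smooth rational point, then $\CH_0(Q)_0=0$.
\item If $Q$ has a smooth rational point and rank $2$ or $3$, then $\CH_1(Q)=\Z$ is generated by a line, and $\CH_\ast(Q\times Q)$ is generated by exterior products.
\item If $K$ has transcendence degree $2$ over an algebraically closed field, then each $\phi\in K^\ast$ is a norm from the residue field of some closed point of $Q$.
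\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a smooth rational point. The tangent plane section at $p$ is a cone with vertex $p$, and its complement in $Q$ is an affine plane. This proves (i). In case (ii), $Q$ is the disjoint union of a line and one or two affine planes, and \cite[Examples 1.9.1 and 1.10.2]{Ful} apply.

For (iii), we may assume the form $b$ defining $Q$ is anisotropic. By Tsen--Lang, there are vectors $u,u'$ with $b(u)=1$ and $b(u')=\phi$. On a $2$-dimensional subspace containing $u$ and $u'$, the form $b$ is isometric to the norm form of a quadratic extension $K'/K$. The corresponding line meets $Q$ in a point with residue field $K'$.
\end{proof}

\subsection{Curves on the Hilbert square}

We will use Chow's moving lemma \cite{Rob}: on a smooth projective variety, any cycle is rationally equivalent to one that meets finitely many given subvarieties properly. In particular, a $1$-cycle can be moved off a closed subset of codimension $\ge2$.

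Let $X^{[2]}$ be the Hilbert square of a Verra fourfold $X$. It is smooth and projective of dimension $8$. We write $\Xi\subset X^{[2]}\times X$ for the universal subscheme.

\begin{lemma}\label{hilb}
Over any field $k$, the map $\Xi_\ast\colon\CH_1(X^{[2]})\to\CH_1(X)$ is surjective.
\end{lemma}

\begin{proof}
Let $\gamma\subset X$ be an integral curve. Represent $h_1^2h_2^2$ by a $0$-cycle $z$ disjoint from $\gamma$. The image of $z\times\gamma$ in $X^{[2]}$ is sent to $2\gamma$, and so the cokernel is killed by $2$. Finite purely inseparable extensions have odd degree, so by a transfer argument we may assume $k$ is perfect.

Choose a separable rational map $\gamma\dashrightarrow\PP^1$. Composing with the squaring map, we may assume its degree $n$ is even. Its generic fibre is a closed subscheme of $X_{k(\PP^1)}$ which is \'etale of degree $n$. The unordered pairs of distinct points of this fibre form a $0$-cycle on $X^{[2]}_{k(\PP^1)}$. Taking its closure in $X^{[2]}\times\PP^1$ and pushing forward, we get a $1$-cycle $\Gamma$ on $X^{[2]}$. As $\Xi$ is flat over $X^{[2]}$, we have $\Xi_\ast\Gamma=(n-1)\gamma$. This is an odd multiple of $\gamma$.
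\end{proof}

\subsection{Multiplicative Chow--K\"unneth decomposition}

\begin{definition}[Shen--Vial \cite{SV}, for $\Lambda=\QQ$]
Let $M$ be smooth projective of dimension $n$ over an algebraically closed field, and let $\Lambda\subset\QQ$ be a subring. A {\em Chow--K\"unneth decomposition with coefficients in $\Lambda$\/} is a set of orthogonal idempotents $\pi^0_M,\dots,\pi^{2n}_M\in\CH^n(M\times M)_\Lambda$ that add up to $\Delta_M$ and induce the K\"unneth projectors in $\ell$-adic cohomology. It is {\em self-dual\/} if ${}^t\pi^i_M=\pi_M^{2n-i}$. It is {\em multiplicative\/} (or an {\em MCK decomposition\/}) if the small diagonal $\Delta_M^{sm}\subset M^3$ satisfies
\[ \pi^m_M\circ\Delta^{sm}_M\circ(\pi^i_M\otimes\pi^j_M)=0\ \ \ \hbox{for}\ m\neq i+j\ .\]
\end{definition}

For a self-dual decomposition, this condition can be rewritten as
\begin{equation}\label{mult}
(\pi^i_M\times\pi^j_M\times\pi^m_M)_\ast\Delta_M^{sm}=0\ \ \ \hbox{for}\ i+j+m\neq4n\ .
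\end{equation}

\section{Main results}

\subsection{Bitangent conics}

In this subsection, $X$ is a Verra fourfold over an arbitrary field.

Let $\xi\in X^{[2]}$, and let $\PP(E_\xi)\subset\PP^9$ be the line spanned by $\xi$. Consider the condition
\begin{enumerate}[(a)]
\item both $\rho_1$ and $\rho_2$ embed $\xi$ in $\PP^2$.
\end{enumerate}
If it holds, the $\rho_i(\xi)$ span lines $L_i$, and we get a point $g\in G$ with $E_\xi\subset W_g$. The form $\det$ is non-zero on $E_\xi$, since each line in the cone is contracted by one of the projections. As $q$ and $\det$ both vanish on $\xi$, there is a unique $\lambda$ with $q_\lambda\vert_{E_\xi}=0$. We can then consider the further condition
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $E_\xi$ meets the kernel of $q_\lambda$ only in $0$.
\end{enumerate}
Let $U\subset X^{[2]}$ be the open subset where (a) and (b) hold.

\begin{lemma}\label{U}
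The complement of $U$ has codimension $\ge2$. For general $\xi\in U$, the form $q_\lambda$ is non-degenerate.
\end{lemma}

\begin{proof}
We may assume $k$ is algebraically closed. If (a) fails, then $\xi$ lies in a fibre of $\rho_1$ or $\rho_2$. These fibres are reduced quadric surfaces, so such $\xi$ form a family of dimension $2+4=6$.

If (a) holds, then $\xi$ is determined by $(g,\lambda)$ and a line in $\{q_\lambda=0\}$. We count the cases where $q_\lambda$ is degenerate, using Lemma \ref{pencils}. The quadrics of rank $4$ form a family of dimension $4$. Each contains a $3$-dimensional family of lines, and those through its vertex form a $2$-dimensional family. The quadrics of rank $3$ form a family of dimension $\le3$, and each contains a $3$-dimensional family of lines. The finitely many quadrics of rank $\le2$ contain $4$-dimensional families of lines. So $q_\lambda$ is degenerate in dimension $\le7$, and (b) fails in dimension $\le6$.
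\end{proof}

Over $U$, taking orthogonals with respect to $q_\lambda$ gives vector bundles $E\subset E^\perp\subset W$ of ranks $2$, $3$ and $5$. Since $W/E^\perp\cong E^\vee$, the line bundle $\LL:=E^\perp/E$ is isomorphic to $\wedge^5W$, which is the pullback of $\OO_G(-2,-2)$. Writing $t\colon E^\perp\to\LL$ for the quotient map, we have
\begin{equation}\label{square}
q_\lambda\vert_{E^\perp}=\theta\, t^2\ ,\ \ \ \theta\in H^0(U,\LL^{-2})\ .
\end{equation}
The section $\theta$ vanishes exactly where $q_\lambda$ is degenerate. Its zero scheme is thus a divisor
\[ \Theta\subset U\ ,\ \ \ [\Theta]=4(\eta_1+\eta_2)\ .\]

Now let $\KK\subset\PP(E^\perp)$ be defined by $\det=0$. Since $\det\vert_E$ is nowhere zero, $\KK\to U$ is a flat family of conics in $\bar C$, and $t=0$ is a relative Cartier divisor on $\KK$ equal to $\Xi\vert_U$. On $\KK$ we have $q=q_\lambda$. For $\xi\notin\Theta$, the conic $\KK_\xi$ therefore meets $X$ in the divisor $2\xi$. For $\xi\in\Theta$, it is a $(1,1)$-conic in $X$ containing $\xi$, by Lemma \ref{pencils}(i). This defines a morphism
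\[ \tau\colon\ \ \Theta\ \to\ F\ .\]

\begin{proposition}\label{key}
Let $\Gamma$ be a $1$-cycle on $X^{[2]}$ whose support lies in $U$ and has no component in $\Theta$. Assume $\Xi_\ast\Gamma$ has bidegree $(0,0)$. Then $\eta_1\cdot\Gamma=\eta_2\cdot\Gamma=:n$, and
\[ 2\,\Xi_\ast\Gamma+P\tau_\ast(\Theta\cdot\Gamma)=4n\,\kappa\ \ \ \hbox{in}\ \CH_1(X)\ .\]
\end{proposition}

\begin{proof}
On $U$, the class $\eta_i$ is the first Chern class of the bundle with fibres $U_i^\vee=H^0(\xi,\OO(h_i))$. Hence
\begin{equation}\label{eta}
\eta_i\cdot\Gamma=h_i\cdot\Xi_\ast\Gamma+c_1(\OO^{[2]})\cdot\Gamma\ ,
\end{equation}
where $\OO^{[2]}$ is the bundle with fibres $H^0(\xi,\OO)$. This proves the first assertion, and shows that $\Theta\cdot\Gamma$ has degree $8n$.

Let $\Gamma'$ be a component of $\Gamma$, and let $e\colon\KK\vert_{\Gamma'}\to\bar C$ be the natural morphism. Its source is a projective surface. By (\ref{square}), the pullback of the Cartier divisor $X\subset\bar C$ is
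\[ e^\ast X=2\,\Xi\vert_{\Gamma'}+\KK\vert_{\Theta\cap\Gamma'}\ .\]
The projection formula gives
\[ 2\,\Xi_\ast\Gamma'+P\tau_\ast(\Theta\cdot\Gamma')=X\cdot e_\ast[\KK\vert_{\Gamma'}]\ \ \ \hbox{in}\ \CH_1(X)\ .\]
Intersection with $X$ factors over $\CH_2(C^\circ)\cong\CH_1(\PP^2\times\PP^2)$, so the right-hand side is in the image of $\rho^\ast$. Summing over the components, we see that $2\,\Xi_\ast\Gamma+P\tau_\ast(\Theta\cdot\Gamma)$ is in the image of $\rho^\ast$. It has bidegree $(8n,8n)$, and so it equals $4n\kappa$.
\end{proof}

\subsection{Conics and $1$-cycles over any field}

\begin{theorem}\label{two}
Let $X$ be a Verra fourfold over any field $k$.
\begin{enumerate}[(i)]
\item The cokernel of $P\colon\CH_0(F)_0\to\CH_1(X)_0$ is killed by $2$.
\item Let $p\in X(k)$, and let $F_p\subset F$ parametrize the conics through $p$. There is a correspondence $\Psi\in\CH_3(X\times F_p)$ such that the composition
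\[ \CH_1(X)_0\ \xrightarrow{\Psi_\ast}\ \CH_0(F_p)\ \xrightarrow{P}\ \CH_1(X)\]
is multiplication by $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\gamma\in\CH_1(X)_0$. By Lemma \ref{hilb}, we can write $\gamma=\Xi_\ast\Gamma$. By Lemma \ref{U} and the moving lemma, we may assume Proposition \ref{key} applies to $\Gamma$. Since a $0$-cycle has degree $0$ as soon as its image under $P$ has bidegree $(0,0)$, it only remains to show that $4\kappa$ is in the image of $P$.

Let $p$ be a closed point of $X$ lying on smooth fibres of both $\rho_1$ and $\rho_2$. Over $k(p)$, the tangent plane sections at $p$ of these two fibres have classes $h_1^2h_2$ and $h_1h_2^2$. Geometrically, each consists of two lines through $p$. Choosing one line from each gives four $(1,1)$-conics. Together they form a $0$-cycle on $F_{k(p)}$ with image $2\kappa$. Pushing forward to $k$, we find that $2\deg(p)\kappa$ is in the image of $P$. By the moving lemma, the degree $2$ class $h_1^2h_2^2$ is a combination of such points $p$. This proves (i).

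(ii) Let $U'\subset X\times X$ and $\Theta'\subset U'$ be the preimages of $U$ and $\Theta$ under the \'etale morphism $(X\times X)\setminus\Delta_X\to X^{[2]}$. The complement of $U'$ has codimension $\ge2$. Let $\Psi'$ be the closure in $X\times X\times F$ of the graph of $\Theta'\to F$, viewed as a $7$-cycle.

Given $\gamma\in\CH_1(X)_0$, move $p\times\gamma$ to a $1$-cycle supported in $U'$ and meeting $\Theta'$ properly. Let $\Gamma$ be its image in $X^{[2]}$. Then
\[ \Xi_\ast\Gamma=\gamma\ ,\ \ \ \tau_\ast(\Theta\cdot\Gamma)=\Psi'_\ast(p\times\gamma)\ .\]
The bundle $\OO^{[2]}$ becomes trivial on $U'$, so $n=0$ by (\ref{eta}). Proposition \ref{key} now reads $P\Psi'_\ast(p\times\gamma)=-2\gamma$. The cycle $\Psi'$ is supported on triples $(p_1,p_2,c)$ with $p_1\in c$. Hence the refined pullback of $-\Psi'$ to $\{p\}\times X\times F$ is a class $\Psi\in\CH_3(X\times F_p)$, and it has the required property.
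\end{proof}

The factor $2$ cannot be removed:

\begin{theorem}\label{sharp}
Let $k$ be one of the following fields:
\begin{enumerate}[(i)]
\item $k_0(s)$ or $k_0((s))$, where $k_0$ has an anisotropic quadratic form of dimension $4$;
\item $\C(t_1,t_2)$;
\item any subfield of $\RR$.
\end{enumerate}
There is a Verra fourfold $X$ over $k$ containing a $(1,1)$-conic $c$ and a smooth rational curve $\gamma$ of bidegree $(2,2)$, both defined over $k$, such that $\gamma-2c\in\CH_1(X)_0$ is not in the image of $P$.
\end{theorem}

\begin{proof}
Let $N\subset\PP^2\times\PP^2$ be the common zero locus of
\[ l_1=x_0y_1-x_1y_0\ ,\ \ \ l_2=x_0y_2-x_1y_1\ ,\ \ \ l_3=x_1y_2-x_2y_1\ .\]
As a linear system in $y$, these equations have determinant $x_1(x_1^2-x_0x_2)$, and rank $\ge2$ except at $x=(0:0:1)$. It follows that $N=\gamma\cup c$, where
\[ \begin{split}
\gamma&=\{(x,x)\ \vert\ x_1^2=x_0x_2\}\ ,\\
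c&=\bigl(\{x_1=0\}\times\{(1:0:0)\}\bigr)\ \cup\ \bigl(\{(0:0:1)\}\times\{y_1=0\}\bigr)\ .
\end{split}\]
At each point of $N$, the differentials $dl_i$ span a space of dimension $\ge2$. For $x\neq(0:0:1)$ this is the rank statement above. On the remaining line, the $dl_i$ are $-y_0\,dx_1$, $y_2\,dx_0$ and $y_2\,dx_1-dy_1$.

Let $f'=\sum_i l_il_i'$, where the $l_i'$ are general $(1,1)$-forms. Being singular at a given point imposes $5$ linear conditions on the $l_i'$ if the point is outside $N$, and at least $2$ if the point is on the curve $N$. So $\{f'=0\}$ is smooth.

Now let $w^2-\sum_{i=1}^3a_iz_i^2$ be an anisotropic form over a field $k_0$. This field is infinite, so $f'$ can be chosen over $k_0$. Consider the family
\[ X_s\colon\ \ w^2=a_1l_1^2+a_2l_2^2+a_3l_3^2+sf'\ .\]
The branch divisor is smooth for $s=\infty$. Hence $X_s$ is a Verra fourfold when $s$ is transcendental over $k_0$, and also for all but finitely many $s\in k_0$. Each $X_s$ contains $\gamma$ and $c$, embedded in $\{w=0\}$.

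\smallskip
(i) We claim that the multiplicity of $\gamma$ modulo $2$ defines a homomorphism
\[ \mu\colon\ \ \CH_1(X_0)\ \to\ \Z/2\ .\]
Let $\Sigma\subset X_0$ be an integral surface containing $\gamma$, and let $\phi\in k_0(\Sigma)^\ast$. By \cite[Example 1.2.3]{Ful},
\[ \operatorname{ord}_\gamma(\phi)=\sum_v\,[k_0(v):k_0(\gamma)]\ v(\phi)\ ,\]
where $v$ runs over the valuations given by the curves above $\gamma$ in the normalization of $\Sigma$, and $k_0(v)$ is the residue field. The $l_i$ do not all vanish on $\Sigma$, because $N$ is a curve. So $(w:l_1:l_2:l_3)$ is a $k_0(\Sigma)$-point of the quadric $w^2=\sum a_iz_i^2$, and it specializes to a $k_0(v)$-point. On the other hand, this quadric has no point over $k_0(\gamma)$, which is purely transcendental over $k_0$. By Springer's theorem, each $[k_0(v):k_0(\gamma)]$ is even. The claim follows.

Let $k$ be the fraction field of any discrete valuation ring that contains $k_0$ and has residue field $k_0$. Let $s\neq0$ be in the maximal ideal, and take $X=X_s$. Specialization commutes with flat pullback and proper push-forward \cite[Section 20.3]{Ful}. Applying this to the relative Hilbert scheme of conics, we see that classes in the image of $P$ specialize to combinations of curves in $X_0$ whose geometric components have degree $\le2$. As $\gamma$ is geometrically irreducible of degree $4$, these are killed by $\mu$. But $\mu(\gamma-2c)=1$.

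\smallskip
(ii) Take $k_0=\C(t_1,t_2)$ and $(a_1,a_2,a_3)=(t_1,t_2,-t_1t_2)$. The preceding paragraph applies to $K(t_1,t_2)$ for every finite extension $K$ of $\C(s)$. Hence the conclusion holds over the union $\overline{\C(s)}(t_1,t_2)$ of these fields, which is isomorphic to $\C(t_1,t_2)$.

\smallskip
(iii) Take $k_0=\QQ$, all $a_i=-1$, and $s\in\QQ$ small and non-zero. By base change, it suffices to treat $k=\RR$. Let $\Omega_s\subset\PP^2(\RR)$ be the image of $X_s(\RR)$ under $\rho_1$. The set $\Omega_0$ is the union of the conic $x_1^2=x_0x_2$ and the line $x_1=0$. By compactness, any neighbourhood of $\Omega_0$ contains $\Omega_s$ for small $s$.

Choose a closed arc $I\subset\PP^2(\RR)$ which avoids the line $x_1=0$, and which meets the conic exactly once, transversally and at an interior point. For small $s$, the end points of $I$ are outside $\Omega_s$. Moreover, for small $s$ every real line contained in $\Omega_s$ avoids $I$, since a limit of such lines must be $x_1=0$. Consider the composition
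\[ \CH_1(X_{s,\RR})\ \to\ H_1(X_s(\RR),\Z/2)\ \to\ H_1(\Omega_s,\Z/2)\ \to\ \Z/2\ ,\]
where the first arrow is the Borel--Haefliger class of the real locus \cite{BH}, and the last is intersection with $I$. This composition takes the value $1$ on $\gamma$. It vanishes on real $(1,1)$-conics, since their real loci project onto real lines contained in $\Omega_s$. It also vanishes on pairs of complex conjugate conics. So it kills the image of $P$, but not $\gamma-2c$.
\end{proof}

\subsection{The associated K3 surface}

From now on, $k$ is algebraically closed. The following argument is modelled on the use of norm groups for $0$-cycles on quadric bundles \cite{CTS}.

\begin{lemma}\label{lines}
Let $O\subset\PP^2\setminus B$ be a dense open subset. The group $\CH_1(X)_0$ is divisible, and is generated by differences of lines in the fibres $Q_x$ with $x\in O$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $1$-cycle of bidegree $(0,0)$. Then $\rho_{1\ast}\gamma$ is the divisor of some $\phi\in k(\PP^2)^\ast$. By Lemma \ref{quad}(iii) applied to the generic fibre of $\rho_1$, there are a surface $\Sigma\subset X$ dominating $\PP^2$ and a function $\phi'\in k(\Sigma)^\ast$ with norm $\phi$. Subtracting $\operatorname{div}(\phi')$ from $\gamma$, we may assume that $\rho_{1\ast}\gamma=0$ as a cycle.

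Let $T\subset\PP^2$ be an integral curve. The components of $\gamma$ dominating $T$ define a $0$-cycle of degree $0$ on the fibre of $\rho_1$ over the generic point of $T$. This quadric has rank $\ge3$ by Lemma \ref{fibres}, so it has a smooth rational point by Tsen's theorem. By Lemma \ref{quad}(i), the $0$-cycle is rationally trivial. It follows that $\gamma$ is rationally equivalent to a cycle supported on closed fibres of $\rho_1$, and hence to a combination of lines in these fibres.

The lines in the fibres over $O$ form a $\PP^1$-fibration over an open subset of $S$. Let $M$ be its closure in the Hilbert scheme of lines. This is an irreducible projective variety, which is stable under $\iota$ and surjects onto $\PP^2$. So $M$ contains a line of each ruling of each smooth fibre. It also contains a line of each singular fibre, where all lines are rationally equivalent by Lemma \ref{quad}(ii). Hence $\gamma$ comes from a $0$-cycle on $M$, whose degree is $h_2\cdot\gamma=0$. We conclude by Lemma \ref{zero}.
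\end{proof}

Over $\C$ and with rational coefficients, the next isomorphism follows from \cite[Theorem 4.8]{Lat}.

\begin{theorem}\label{k3}
Let $X$ be a Verra fourfold over an algebraically closed field, with associated K3 surface $S$. There is a correspondence $R\in\CH_3(S\times X)$ inducing an isomorphism
\[ R_\ast\colon\ \ \CH_0(S)_0\ \xrightarrow{\cong}\ \CH_1(X)_0\ .\]
In particular, $\CH_1(X)$ is torsion free.
\end{theorem}

\begin{proof}
Fix $y\in\PP^2$, and let $O$ be the complement of $B$ and of the conic $f(\cdot,y)=0$. For $x\in O$, there are two distinct points of $Q_x$ above $(x,y)$. The line joining them passes through the vertex of $\bar C$, so it does not lie in $Q_x$. For $s\in S$ above $x$, the lines of the ruling $s$ through these two points are thus disjoint. Let $R_s$ be their union. The $R_s$ form a smooth family over the preimage of $O$ in $S$, and we define $R\subset S\times_{\PP^2}X$ as its closure.

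Let $\ell$ be a line of the ruling $s$ not contained in $R_s$. Then $R_\ast[s]=2[\ell]$. By Lemma \ref{lines}, it follows that
\[ R_\ast\CH_0(S)_0=2\CH_1(X)_0=\CH_1(X)_0\ .\]

Let $\sigma$ be the covering involution of $S$. The intersection of $R$ with $S\times\ell$ consists of the two points of $\{\sigma s\}\times(R_{\sigma s}\cap\ell)$. It is transversal. Indeed, a common tangent vector projects to zero in $\PP^2$. As $S\to\PP^2$ is \'etale over $O$, it also projects to zero in $S$. It is then tangent to two lines of opposite rulings, and so it vanishes. Thus ${}^tR_\ast[\ell]=2[\sigma s]$, and so ${}^tR_\ast R_\ast=4\sigma_\ast$ on $\CH_0(S)$. Since $\CH_0(S)$ is torsion free (Theorem \ref{roj}), $R_\ast$ is injective.
\end{proof}

\subsection{Conics and $1$-cycles over an algebraically closed field}

\begin{theorem}\label{main}
Let $X$ be a Verra fourfold over an algebraically closed field. There is an exact sequence
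\[ 0\ \to\ \CH_0(F)_0^{\iota}\ \to\ \CH_0(F)\ \xrightarrow{P}\ \CH_1(X)\ \xrightarrow{h_1-h_2}\ \Z\ \to\ 0\ ,\]
where $\CH_0(F)_0^\iota$ is the group of $\iota$-invariant classes of degree $0$. The group $\CH_1(X)_0$ is generated by differences of smooth $(1,1)$-conics, and also by differences of $(1,1)$-conics through any given point $p\in X$.
\end{theorem}

\begin{proof}
The group $\CH_1(X)_0$ is divisible by Lemma \ref{lines}. By Theorem \ref{two}(ii), it is therefore the image of $\CH_0(F_p)_0$, and a fortiori of $\CH_0(F)_0$. Smooth conics suffice by Proposition \ref{F} and Lemma \ref{zero}. Since $X$ contains lines and $(1,1)$-conics, the sequence is exact at $\Z$ and at $\CH_1(X)$.

If $z\in\CH_0(F)_0$ is invariant, then $2P(z)=0$ by (\ref{minus}), and so $P(z)=0$ by Theorem \ref{k3}. It remains to show that the kernel of $P$ consists of invariant classes. We claim that
\begin{equation}\label{claim}
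P(z)=0\ \ \Longrightarrow\ \ 4(z-\iota_\ast z)=0\ .
\end{equation}
This suffices. Indeed, a class $z$ in the kernel has degree $0$, so $z=4z'$ by Proposition \ref{F} and Lemma \ref{zero}. Theorem \ref{k3} gives $P(z')=0$, and then (\ref{claim}) applied to $z'$ gives $z=\iota_\ast z$.

To prove (\ref{claim}), consider the family of surfaces
\[ \DD:=\{(p,g)\ \vert\ p\in D_g\}\ \ \subset\ X\times G\ .\]
This smooth sixfold is the fibre product of two projective line bundles over $X$, with relative hyperplane classes $\eta_1$ and $\eta_2$. Recall that $\CH_0(X)=\Z$. By the projective bundle formula, a class in $\CH_1(\DD)$ is thus determined by its image in $\CH_1(X)$ and its degrees with respect to $\eta_1$ and $\eta_2$. Sending a conic $c\subset D_g$ to $c\times\{g\}$ defines a lift
\[ \wt P\colon\ \ \CH_0(F)\ \to\ \CH_1(\DD)\]
of $P$. The $\eta_i$ have degree $0$ on its image, and so $\ker\wt P=\ker P$.

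We now construct a map in the opposite direction. Fix $g_0\in G$. Let $G^\circ\subset G$ be a dense open subset over which $D_g$ is smooth and $D_g\cap D_{g_0}$ consists of two distinct points. Let $T^\circ\to G^\circ$ be the \'etale cover of degree $16$ parametrizing the choice of one of these two points and one of the eight pencils of $(1,1)$-conics on $D_g$. Taking the member of the pencil through the point gives a morphism $T^\circ\to F$. We extend it to a morphism $T\to F$, for a suitable projective compactification $T$ of $T^\circ$. The universal conic over $T$ yields a $5$-cycle supported on $\DD\times_GF$, and hence a homomorphism
\[ \Phi\colon\ \ \CH_1(\DD)\ \to\ \CH_0(F)\ .\]

Over $G^\circ$, this universal conic is a relative Cartier divisor in $\DD\times_GT^\circ$, which is \'etale over $\DD$. For a $(1,1)$-conic $c\subset D_g$ with $g\in G^\circ$, we therefore have
\[ \Phi\wt P[c]=2\sum_{j=1}^8(c\cdot c_j)\,[c_j]\ \ \ \hbox{in}\ \CH_0(F)\ ,\]
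where $c_1,\dots,c_8$ are members of the eight pencils on $D_g$. (Conics in one pencil define the same class in $\CH_0(F)$.) Using (\ref{numbers}), we obtain
\[ \Phi\wt P\bigl([c]-[\iota c]\bigr)=-4\bigl([c]-[\iota c]\bigr)\ .\]
These conics $c$ are dense in $F$ by Proposition \ref{F}, and so they generate $\CH_0(F)$. Thus $\Phi\wt P(z-\iota_\ast z)=-4(z-\iota_\ast z)$ for all $z$. If $P(z)=0$, then $z-\iota_\ast z$ lies in $\ker P=\ker\wt P$, and (\ref{claim}) follows.
\end{proof}

\subsection{MCK decomposition}

Let $\Lambda:=\Z[\frac12]$. As is customary for cyclic covers, we split the motive of $X$ using the projectors
\[ \pi^\pm:=\tfrac12(\Delta_X\pm\Gamma_\iota)\ \ \in\ \CH^4(X\times X)_\Lambda\ ,\]
where $\Gamma_\iota$ is the graph of $\iota$. (For MCK decompositions of cyclic covers, cf.\ also \cite{Xu}.)

\begin{lemma}\label{kill}
For $i=1,2$, one has $\pi^-\cdot\pr_1^\ast h_i=0$ in $\CH_3(X\times X)_\Lambda$.
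\end{lemma}

\begin{proof}
By symmetry, we may take $i=1$. There is a line $L\subset\PP^2$ on which the equation of $B$ restricts to $a^2b$, where $a$ and $b$ are binary quadratic forms, possibly zero. Indeed, the existence of such a line is a closed condition on the space of sextics over $\Z$, and the generic sextic in characteristic $0$ has a bitangent.

Let $X_L:=\rho_1^{-1}(L)$ and $M:=X_L\times_LX_L$. The projector
\[ \epsilon:=\tfrac14\bigl(1-(\iota\times\ide)_\ast\bigr)\bigl(1-(\ide\times\iota)_\ast\bigr)\]
acts on $\CH_\ast(M)_\Lambda$, and $\pi^-\cdot\pr_1^\ast h_1$ is the push-forward of $\epsilon[\Delta_{X_L}]$.

For a closed point $x\in L$, the group $\CH_3(Q_x\times Q_x)$ is generated by products of a curve and a surface. The involution acts trivially on $\CH_2(Q_x)$ if $Q_x$ is smooth, and trivially on $\CH_1(Q_x)$ if $Q_x$ is singular (Lemma \ref{quad}(ii)). So $\epsilon$ kills $\CH_3(Q_x\times Q_x)_\Lambda$. By localization, a class in $\epsilon\CH_3(M)_\Lambda$ is determined by its restriction to $Q\times Q$, where $Q$ is the generic fibre of $X_L\to L$.

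If $L\subset B$, then $Q$ has rank $3$, and it has a smooth rational point by Tsen's theorem. By Lemma \ref{quad}, $\iota$ acts trivially on $\CH_\ast(Q)$, and $\epsilon$ kills $\CH_\ast(Q\times Q)_\Lambda$. In this case we are done.

If $L\not\subset B$, let $T$ be the normalization of a component of the double cover of $L$ defined by $a^2b$. Then $T\cong\PP^1$, and $T\to L$ has degree $d\in\{1,2\}$. Over $k(T)$, the quadric $Q$ is isomorphic to $\PP^1\times\PP^1$. Choosing a line $\ell\subset Q_{k(T)}$, we have
\[ \epsilon[\Delta_Q]=-\tfrac12\,(\ell-\iota\ell)\times(\ell-\iota\ell)\ \ \ \hbox{over}\ k(T)\ .\]
The line $\ell$ extends to a family of lines $\mathcal R\subset T\times X$. Set $A:=\mathcal R-(\ide\times\iota)_\ast\mathcal R$. The class $-2d\,\epsilon[\Delta_{X_L}]$ and the image of $A\times_TA$ both lie in $\epsilon\CH_3(M)_\Lambda$. They agree on $Q\times Q$, and so they are equal. Pushing forward to $X\times X$, we get
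\[ -2d\ \pi^-\cdot\pr_1^\ast h_1=(A\times A)_\ast[\Delta_T]=A_\ast[T]\times A_\ast[o]+A_\ast[o]\times A_\ast[T] \]
for any point $o\in T$. Take $o$ above $L\cap B$. Then $A_\ast[o]$ is the difference of two lines in a singular fibre, which is zero by Lemma \ref{quad}(ii).
\end{proof}

\begin{theorem}\label{mck}
Let $X$ be a Verra fourfold over an algebraically closed field. Then $X$ has a self-dual MCK decomposition with coefficients in $\Z[\frac12]$.
\end{theorem}

\begin{proof}
The projector $\pi^+=\frac12(\rho\times\rho)^\ast\Delta_{\PP^2\times\PP^2}$ is the sum of the orthogonal projectors
\[ \pi_+^{2j}:=\tfrac12\sum_{\substack{a+b=j\\ 0\le a,b\le 2}}h_1^{2-a}h_2^{2-b}\times h_1^ah_2^b\ ,\ \ \ j=0,\dots,4\ .\]
Set $\pi^4_X:=\pi_+^4+\pi^-$, set $\pi_X^{2j}:=\pi_+^{2j}$ for $j\neq2$, and let the odd projectors be zero. The anti-invariant part of $H^i(X)$ equals that of $H^i_c(X\setminus Y)$. It vanishes for $i<4$ because $X\setminus Y$ is smooth and affine, and hence also for $i>4$ by duality. So the $\pi^i_X$ form a self-dual Chow--K\"unneth decomposition.

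To check (\ref{mult}), we decompose $\Delta_X^{sm}$ according to the projectors $\pi^\pm$ on the three factors. The terms with an odd number of factors $\pi^-$ vanish, because $\Delta_X^{sm}$ is invariant under $\iota\times\iota\times\iota$. The term without $\pi^-$ is pulled back from $(\PP^2\times\PP^2)^3$. It is a homogeneous polynomial of degree $8$ in the hyperplane classes, and so it satisfies (\ref{mult}). Up to permuting the factors, the remaining terms are
\[ (\pi^-\times\pi^-\times\pi_+^{2j})_\ast\Delta_X^{sm}=\tfrac12\sum_{a+b=j}\bigl(\pi^-\cdot\pr_1^\ast(h_1^{2-a}h_2^{2-b})\bigr)\times h_1^ah_2^b\ .\]
By Lemma \ref{kill}, this vanishes unless $j=4$. In that case, the three indices add up to $4+4+8=16$.
\end{proof}

\begin{remark}\label{open}
Let $X$ be a Verra fourfold over an algebraically closed field $k$. We have not decided whether the cokernel in Theorem \ref{two}(i) can be non-zero for a base change $X_K$ of $X$; Theorem \ref{sharp} does not address this. Nor have we decided whether there always is an integral correspondence $\Psi$ with $P\Psi_\ast=\ide$ on $\CH_1(X)_0$, or whether $2$ needs to be inverted in Theorem \ref{mck}.
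\end{remark}

\section{A corollary}

We end with an integral version of \cite[Corollary 5.3]{Lat}, in the spirit of the theorem of Beauville--Voisin on K3 surfaces \cite{BV}.

\begin{corollary}\label{ring}
Let $X$ be a complex Verra fourfold, and let $\ell_1,\ell_2\subset Y$ be lines of bidegrees $(1,0)$ and $(0,1)$. Then
\[ R^\ast(X):=\CH^0(X)\oplus\CH^1(X)\oplus\CH^2(X)\oplus\bigl(\Z[\ell_1]\oplus\Z[\ell_2]\bigr)\oplus\CH^4(X)\]
is a subring of $\CH^\ast(X)$ containing the Chern classes of $X$, and the cycle class map induces an isomorphism $R^\ast(X)\cong\Hdg^\ast(X,\Z)$ with the ring of integral Hodge classes. Moreover,
\[ \CH^\ast(X)=R^\ast(X)\oplus\CH_1(X)_0\ \cong\ \Hdg^\ast(X,\Z)\oplus\CH_0(S)_0\ ,\]
and the second summand is annihilated by all classes of positive codimension.
\end{corollary}

\begin{proof}
Lines $\ell_1,\ell_2$ as in the statement exist by the proof of Proposition \ref{F}. By (\ref{minus}) and Theorem \ref{k3}, an $\iota$-invariant class in $\CH_1(X)$ is determined by its bidegree. Hence $R^3(X)$ is the group of all invariant classes in $\CH^3(X)$, and it is a complement to $\CH_1(X)_0$. In particular, it contains $c_3(T_X)$.

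By weak Lefschetz, $\CH^1(X)$ is generated by $h_1$ and $h_2$. For $\alpha\in\CH^2(X)$, Lemma \ref{kill} shows that $h_i\cdot(\alpha-\iota_\ast\alpha)$ is torsion, and so it is zero by Theorem \ref{k3}. Thus $h_i\cdot\alpha$ is invariant. This proves that $R^\ast(X)$ is a subring.

The map $R^j(X)\to\Hdg^{2j}(X,\Z)$ is clearly bijective for $j\neq2$. For $j=2$, we use two known results. First, if $\CH_0(X)=\Z$, then $\CH^2(X)_{hom}$ is isomorphic to the intermediate Jacobian of $H^3(X)$ \cite{BS}, \cite{Mur}. This gives injectivity, as $H^3(X,\QQ)=0$. Second, integral Hodge classes of degree $4$ are algebraic on any smooth projective variety fibred in quadrics over a surface \cite[Corollaire 8.2]{CTV}. This gives surjectivity.

The last assertion follows from $\CH_0(X)=\Z$.
\end{proof}

\end{document}
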